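\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\tg}{\operatorname{tg}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Thrackleable graphs up to subdivision]{Thrackleable graphs on nonplanar surfaces:\\ a characterization up to subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A drawing of a graph is a \emph{thrackle} if any two edges have exactly one common point, which is a common endvertex or a crossing. Conway's conjecture predicts which graphs, up to subdivision, can be thrackled on the sphere. We solve this problem for every other closed surface $M$: a graph has a subdivision that can be thrackled on $M$ if and only if it embeds in $M$ with one crosscap added. For orientable surfaces of positive genus we prove more. There is an absolute constant $L$ such that, once every edge has been replaced by a path of length at least $L$, a graph has a thrackle if and only if it has a generalized thrackle. It follows that the thrackle genus is NP-hard to compute. We also prove that the thrackle genus of $K_{2,n}$ is $\Theta(n)$, as conjectured by Hern\'andez-V\'elez, Kyn\v{c}l, and Salazar, and we answer a question of theirs by showing that the thrackle genus of every graph is at most linear in its number of edges.
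\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Surfaces are compact and connected, and have no boundary unless we say otherwise. We write $S_g$ for the sphere with $g$ handles, $N_g$ for the sphere with $g$ crosscaps, and $\#$ for the connected sum. The Euler genus is given by $\eps(S_g)=2g$ and $\eps(N_g)=g$. Graphs are finite. They are simple when they are thrackled, but a graph that is only embedded or subdivided may have loops and parallel edges.

A drawing of a graph on a surface is a \emph{thrackle} if every two edges meet exactly once, either at a common endvertex or at a crossing. Conway conjectured that a thrackle on the plane with $n$ vertices has $m\le n$ edges; see Woodall~\cite{woodall}. The first linear bound is due to Lov\'asz, Pach, and Szegedy~\cite{lps}. The most recent ones rely on computer searches: $m\le 4(n-1)/3$ for $n\ge4$, by Simon~\cite{simon}, and $m\le 5(n-1)/4$ for $n\ge5$, by Filkovi\'c~\cite{filkovic}.

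Equivalently, the conjecture says that each component of a planar thrackle contains at most one cycle. This property is not affected by subdividing edges. So, although it is usually stated as an inequality, the conjecture proposes an answer to a topological question: \emph{which graphs have a subdivision that can be thrackled?}

\subsection{Earlier work on nonplanar surfaces}

Cairns and Nikolayevsky~\cite{cn00} conjectured that thrackles on $S_g$ satisfy $m\le n+2g$. This would have bounded the number of independent cycles in a connected thrackle on $S_g$. Hern\'andez-V\'elez, Kyn\v{c}l, and Salazar~\cite{hks} refuted the conjecture for every $g\ge1$, constructing thrackles with $2n+2g-8$ edges on $S_g$ and with $2n+g-4$ edges on $N_g$. Their graphs have a special form: each of them becomes a path or a cycle after at most three vertices are deleted. They leave open, for instance, whether subdivisions of all planar graphs can be thrackled on one fixed surface.

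The known general obstructions come from parity. In a \emph{generalized thrackle}, adjacent edges cross an even number of times and nonadjacent edges cross an odd number of times. Cairns and Nikolayevsky proved that a bipartite graph has a generalized thrackle on $S_g$ if and only if it embeds in $S_g$~\cite{cn00}. They also proved that a nonbipartite graph has one if and only if it has a \emph{parity embedding} in $N_{2g+1}$, that is, an embedding in which the one-sided cycles are exactly the odd cycles~\cite{cn09}. Pelsmajer, Schaefer, and \v{S}tefankovi\v{c}~\cite{pss} showed that a graph with a generalized thrackle on any surface $M$ embeds in $M\#N_1$.

\subsection{Our results}

We show that this last necessary condition answers the question above on every surface except the sphere.

\begin{theorem}\label{thm:main}
Let $M$ be a surface other than the sphere. A graph has a subdivision that can be thrackled on $M$ if and only if it embeds in $M\#N_1$. In that case it suffices to subdivide each edge at most an absolute constant number of times.
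\end{theorem}

Thus, up to subdivision, the graphs that can be thrackled on the projective plane are those that embed in the Klein bottle, and the graphs that can be thrackled on the torus are those that embed in $N_3$. Both classes contain all planar graphs. Our methods do not decide Conway's conjecture, which concerns the one remaining surface.

On orientable surfaces we can tell exactly which long subdivisions work. Call a graph \emph{$L$-subdivided} if it arises from some graph by replacing every edge with a path of length at least $L$. The lengths need not be equal.

\begin{theorem}\label{thm:ht}
There is an absolute constant $L$ such that the following are equivalent for every $g\ge1$ and every $L$-subdivided graph $G$.
\begin{enumerate}
\item[(a)] $G$ can be thrackled on $S_g$.
\item[(b)] $G$ has a generalized thrackle on $S_g$.
\item[(c)] $G$ has a parity embedding in $N_{2g+1}$.
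\end{enumerate}
\end{theorem}

The new implication is (c)$\Rightarrow$(a). It makes Theorem~\ref{thm:ht} a statement of Hanani--Tutte type: if the numbers of crossings can be made correct modulo $2$, then they can be made correct, on the same surface.

The \emph{thrackle genus} $\tg(G)$, introduced by Green and Ringeisen~\cite{gr}, is the least $g$ for which $G$ has a thrackle on $S_g$. Let $\gamma(G)$ be the orientable genus of $G$.

\begin{corollary}\label{cor:genus}
With $L$ as in Theorem~\ref{thm:ht}, every nonplanar bipartite $L$-subdivided graph $G$ satisfies $\tg(G)=\gamma(G)$. Computing the thrackle genus is NP-hard.
\end{corollary}

Short subdivisions behave very differently. The planar graph $K_{2,n}$ has a generalized thrackle on the sphere, but it is shown in~\cite{hks} that $\Omega(n^{1/3})\le\tg(K_{2,n})\le\lceil (n-1)/2\rceil$. The same paper conjectures that $\tg(K_{2,n})=\Theta(n)$, and asks whether $\tg(G)=O(m)$ for all graphs $G$ with $m$ edges. We confirm both statements.

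\begin{theorem}\label{thm:k2n}
If $K_{2,n}$ can be thrackled on a surface $M$, then $n\le 52\,\eps(M)+14$. Hence $\tg(K_{2,n})=\Theta(n)$.
\end{theorem}

\begin{proposition}\label{pro:linear}
Every simple graph $G$ with $m$ edges satisfies $\tg(G)\le 5m$.
\end{proposition}

In Section~\ref{sec:main} we reduce Theorems~\ref{thm:main} and~\ref{thm:ht} to two lemmas. The first, proved in Section~\ref{sec:construction}, is the main construction. The second, proved in Section~\ref{sec:normal}, prepares an arbitrary embedding for it. Section~\ref{sec:genus} contains the proofs of Theorem~\ref{thm:k2n} and Proposition~\ref{pro:linear}, which are independent of the rest.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ht}}\label{sec:main}

Let $M$ be a surface other than the sphere. Write $M=M_0\#M'$, where $M_0=S_1$ if $M$ is orientable and $M_0=N_1$ if it is not. We need a particular model of $M\#N_1$.

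Let $R$ be a closed disk whose boundary is split, at a left point and a right point, into a top arc and a bottom arc. Divide these arcs into \emph{sides}, labelled from left to right as follows.
\begin{equation}\label{eq:gluing}
\begin{array}{l|l|l}
 & \text{top} & \text{bottom}\\ \hline
M\text{ orientable} & A\ \ B\ \ C & B\ \ A^{-1}\ \ C^{-1}\\
M\text{ nonorientable} & A\ \ B & B\ \ A^{-1}
\end{array}
\end{equation}
Glue the sides with the same letter, exchanging left and right when there is an exponent $-1$. The boundary words are $ABCCAB^{-1}$ and $ABAB^{-1}$, so we obtain $N_3$ and $N_2$, respectively. In both cases this is $M_0\#N_1$.

Now slit this surface along an arc in the interior of $B$, and sew in a surface $F$ homeomorphic to $M'$ minus an open disk. The result is our \emph{model} of $M\#N_1$. The boundary of $F$ consists of two \emph{lips}, one on the top arc of $R$ and one on the bottom arc.

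Let $\ell$ be a simple arc across $R$ from its left point to its right point. A graph embedded in the model is in \emph{normal position} with respect to $\ell$ if the following hold.
\begin{enumerate}
\item[(N1)] It avoids the endpoints of the sides and of the lips, and it meets $\partial R\cup\ell$ transversally, in finitely many points, none of which is a vertex.
\item[(N2)] It meets $F$ in vertex-free arcs, each of which joins the two lips.
\item[(N3)] The arc $\ell$ cuts the part of the graph in $R$ into pieces of three kinds. A \emph{through arc} is a vertex-free arc from $\partial R$ to $\ell$. A \emph{cap} is a vertex-free arc with both ends on $\ell$. A \emph{star} consists of one vertex and arcs from it to $\ell$.
\end{enumerate}
A \emph{passage} is a crossing of an edge with a glued side, or an arc as in (N2). Its \emph{type} is the letter of that side, and the arcs in $F$ have type $B$. Thus every passage joins a through arc above $\ell$ to a through arc below $\ell$. Isolated vertices play no role in our theorems, and we disregard them.

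Suppose that an edge $e$ crosses $\ell$ exactly $c$ times, and has $p$ passages of type $B$ and $q$ other passages. Put
\[
\lambda(e)=\begin{cases}3c+p+2q,&\text{if $M$ is orientable,}\\ 3c+2p+2q,&\text{if $M$ is nonorientable.}\end{cases}
\]

\begin{lemma}[From an embedding to a thrackle]\label{lem:construction}
Let $H$ be a graph in normal position. The graph obtained by replacing each edge $e$ of $H$ with a path of length $\lambda(e)$ can be thrackled on $M$.
\end{lemma}

\begin{lemma}[Normal position]\label{lem:normal}
There is an absolute constant $L_0$ with the following property. For every graph $H$ embedded in $M\#N_1$ we can choose $M'$, a homeomorphism from $M\#N_1$ to the model, and an arc $\ell$, so that $H$ is in normal position and $\lambda(e)\le L_0$ for every edge $e$.
\end{lemma}

The converse direction is known~\cite{cn09,pss}. We recall its short derivation from the weak Hanani--Tutte theorem for surfaces~\cite{pss}. That theorem states that if a graph is drawn on a surface so that every two edges cross an even number of times, then it embeds in that surface with the same embedding scheme, and so with the same one-sided cycles.

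\begin{lemma}[\cite{cn09,pss}]\label{lem:necessary}
A graph with a generalized thrackle on $M$ embeds in $M\#N_1$. If $M$ is orientable, then it has a parity embedding in $M\#N_1$.
\end{lemma}

\begin{proof}
Push a thin finger from each edge into a disk disjoint from the drawing. This preserves all crossing parities, and each edge now has one chord in the disk, these chords being disjoint. View them as straight chords of a round disk in the projective plane. Replace the disk by the complementary M\"obius band, and each chord by the rest of its line. This adds one crossing to every pair of edges. Next reverse the rotation at each vertex, within a small neighbourhood of it. This adds one crossing to every adjacent pair.

Now all pairs cross evenly. If $M$ is orientable, then the one-sided cycles are the odd ones, because each edge goes once through the crosscap. The weak Hanani--Tutte theorem gives the required embedding.
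\end{proof}

\begin{remark}
The same two modifications turn a plane embedding into a generalized thrackle on $N_1$. So there are generalized thrackles on $N_1$ with $3n-6$ edges, and the bound $m\le2n+2g-2$ stated in~\cite{hks} for generalized thrackles on $N_g$ does not hold. We do not use that bound.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:construction} and~\ref{lem:normal}]
If a subdivision of $H$ can be thrackled on $M$, then $H$ embeds in $M\#N_1$ by Lemma~\ref{lem:necessary}. Conversely, if $H$ embeds in $M\#N_1$, then Lemmas~\ref{lem:normal} and~\ref{lem:construction} give a thrackle on $M$ of a subdivision of $H$ whose paths have length at most $L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ht}, assuming Lemmas~\ref{lem:construction} and~\ref{lem:normal}]
Let $L=L_0+6$. Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{lem:necessary}.

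Assume (c), and let $G$ arise from $H$ by replacing each edge $e$ with a path of length $\mu(e)\ge L$. Apply Lemma~\ref{lem:normal} to the embedding of $H$ given by the parity embedding of $G$. Consider a cycle of $H$ with $c$ crossings of $\ell$, $p$ passages of type $B$, and $q$ other passages. Each of these events moves the cycle between the two halves of $R$, so $c+p+q$ is even. Hence the sum of $\lambda$ over the cycle is $3c+p+2q\equiv q\pmod 2$.

Since $M'$ is orientable, an orientation of $R$ extends across $B$ and over $F$, while it is reversed across $A$ and $C$. So the cycle is one-sided exactly when $q$ is odd. By (c), the sums of $\lambda$ and $\mu$ over any cycle therefore have the same parity. It follows that the edges with $\lambda(e)\not\equiv\mu(e)\pmod2$ form a cut: they are the edges with exactly one end in some vertex set $U$.

For each $v\in U$, push a finger of $\ell$ alongside an arc of the star of $v$, and over $v$. The graph stays in normal position, and each edge gains one crossing with $\ell$ for each of its ends in $U$. Now $\lambda(e)\equiv\mu(e)\pmod 2$ and $3\le\lambda(e)\le L\le\mu(e)$ for all $e$. Apply Lemma~\ref{lem:construction}.

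It remains to lengthen the paths, two edges at a time, by the classical edge insertion (see~\cite{woodall}). Take an edge $uv$ in the interior of a path. Picture it as horizontal, with the other edge at $u$ and the other edge at $v$ leaving upwards. At the same small height, put $u'$ just to the left of these two edges and $v'$ just to their right, where $u$ is the left end of $uv$. Replacing $uv$ by the polygonal path $uv'u'v$ gives a thrackle again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
A bipartite graph has a generalized thrackle on $S_g$ exactly when it embeds in $S_g$~\cite{cn00}. Together with Theorem~\ref{thm:ht} this gives the first assertion. So the genus of a nonplanar graph equals the thrackle genus of the graph obtained by replacing its edges with paths of length $2L$. Planarity can be tested in polynomial time, and computing the genus is NP-hard~\cite{thomassen}.
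\end{proof}

\section{Proof of Lemma~\ref{lem:construction}}\label{sec:construction}

We assemble the thrackle from drawings in disks, connected by cables. A \emph{cable} is a family of parallel \emph{strands} that follow an arc. Where two cables cross, each strand of one crosses each strand of the other once. To \emph{twist} a cable is to make every two of its strands cross once, within a short stretch. This reverses their order.

Let $H$ be in normal position, and number its crossings with $\ell$ as $1,\ldots,k$ from left to right. The $i$th crossing will become a path with three edges $x_i,y_i,z_i$. We first show how to draw each half of $R$ in a disk. Then we connect the two disks by the paths $x_iy_iz_i$, which takes one handle or one crosscap. Finally we draw the passages, reusing this same handle or crosscap.

\subsection{Drawing one half of $R$}

Fix one of the two halves into which $\ell$ cuts $R$. Call $i\in\{1,\ldots,k\}$ a \emph{through index} if it is the end of a through arc in this half. The stars and caps in this half partition the other indices into \emph{blocks}. No two blocks interleave, and no through index lies between two elements of a block.

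\begin{lemma}\label{lem:disk}
In a disk one can draw arcs $f_1,\ldots,f_k$, and an arc $e_i$ for each through index $i$, each going from the boundary to an interior point, so that the following hold.
\begin{enumerate}
\item[(i)] Around the boundary we meet first the arcs $e_i$, in increasing order, and then $f_1,\ldots,f_k$.
\item[(ii)] The arcs $e_i$ and $f_i$ have the same inner end, and so do all arcs $f_i$ with $i$ in one block. No other ends coincide.
\item[(iii)] The arcs $e_i$ are pairwise disjoint. Every other pair of arcs meets exactly once, at a common end or at a crossing.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that all indices are through indices. The case $k\le1$ is trivial. For $k=2$ use a large disk centred at the origin, with inner ends $(-1,1)$ and $(1,1)$. From the $i$th of these points draw $e_i$ vertically downwards, and draw $f_i$ along the ray through the origin. This satisfies (i)--(iii); it is the local picture in Conway's doubling of an odd cycle~\cite{woodall}. To pass from $k$ to $k+1$, replace each of $e_k$ and $f_k$ by a cable with two strands, and insert the drawing for $k=2$ in a small disk around their common end.

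Suppose next that there are no through indices. We use induction on $k$. Draw the arcs of the block that contains $1$ as radii of the unit disk. Each maximal interval $I$ of the remaining indices is a union of blocks. For each such $I$, draw an arc that starts at the proper place on the boundary, goes radially inwards to a circle of radius $r_I$, follows this circle, and stops just before closing up. Choose the radii $r_I\in(0,1)$ distinct.

Each of these arcs crosses each arc of the first block once. Any two of them also cross exactly once, where the circular part with the larger radius meets the radial part of the other arc. Replace the arc of $I$ by a cable with $|I|$ strands, ending at a small disk that contains the drawing for $I$ given by induction.

In general, each maximal interval $I$ of indices that are not through indices is a union of blocks. Treat each such $I$ as a single through index, and apply the first case. Then delete the arc $e_I$, and replace $f_I$ by a cable with $|I|$ strands, ending at a small disk that contains the drawing for $I$ from the second case.
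\end{proof}

\subsection{Drawing the paths $x_iy_iz_i$}

Take two rectangles $J_v$ and $J_w$, both with the orientation of the plane. In each of them mark $3k$ points on the bottom side and $3k$ points on the horizontal midline, labelled from left to right as follows.
\[
\begin{array}{c|c|c}
 & \text{bottom side} & \text{midline}\\ \hline
J_v & y_1\cdots y_k\ \ x_1\cdots x_k\ \ z_1\cdots z_k & y_1x_1z_1\ \ y_2x_2z_2\ \cdots\ y_kx_kz_k\\
J_w & z_1\cdots z_k\ \ x_1\cdots x_k\ \ y_1\cdots y_k & x_1z_1y_1\ \ x_2z_2y_2\ \cdots\ x_kz_ky_k
\end{array}
\]
Within each rectangle, join equal labels by straight segments. In $J_v$, let $y_i$ and $x_i$ end at a common vertex $v_i$ just above the midline, and continue $z_i$ vertically to the top side. In $J_w$, let $z_i$ and $y_i$ end at a common vertex $w_i$ just above the midline, and continue $x_i$ vertically to the top side.

Two segments cross when their order on the bottom side differs from their order on the midline. This gives the following conditions for a crossing.
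\[
\begin{array}{c|ccc}
 & y_i\text{ and }x_j & y_i\text{ and }z_j & x_i\text{ and }z_j\\ \hline
J_v & i>j & i>j & i>j\\
J_w & i<j & i<j & i\le j
\end{array}
\]
Counting the vertices $v_i$ and $w_i$, we conclude:
\begin{equation}\label{eq:core}
\text{any two edges with different letters meet exactly once in $J_v\cup J_w$.}
\end{equation}

On the boundary of each rectangle there are four groups of $k$ consecutive points, which we call \emph{ports}. Take two more disks $\Delta_+$ and $\Delta_-$, and attach five bands, each carrying a cable with $k$ strands.
\begin{itemize}
\item The band $Y$ joins the two $y$-ports, respecting the orientations. Its cable is twisted.
\item The band $Z$ joins the top $z$-port of $J_v$ to the $z$-port of $J_w$, respecting the orientations.
\item The band $X$ starts at the $x$-port of $J_v$. If $M$ is orientable, it goes to the top $x$-port of $J_w$ and respects the orientations. If not, it goes to the bottom $x$-port of $J_w$ and does not respect them.
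\item The band $X'$ joins the remaining $x$-port of $J_w$ to $\Delta_+$, and the band $Z'$ joins the bottom $z$-port of $J_v$ to $\Delta_-$.
\end{itemize}
Indices increase counterclockwise along bottom ports and clockwise along top ports. Hence every strand in $X$, $Y$, and $Z$ joins two points with the same label.

The counterclockwise order of the bands at $J_v$ is $Y,X,Z',Z$. At $J_w$ it is $Z,X',Y,X$ in the orientable case and $Z,X,Y,X'$ in the nonorientable case. Direct $X,Y,Z$ from $J_v$ to $J_w$, and direct $X',Z'$ towards $\Delta_\pm$. We trace the boundary of the union of the four disks and five bands, writing $\Delta_\pm$ for the free part of the boundary of that disk. In the orientable case there is one boundary walk,
\begin{equation}\label{eq:torus}
X^{-1}\;Y\;X'\;\Delta_+\;X'^{-1}\;Z^{-1}\;Z'\;\Delta_-\;Z'^{-1}\;X\;Y^{-1}\;Z.
\end{equation}
In the nonorientable case there are two,
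\begin{equation}\label{eq:projective}
Y\;X'\;\Delta_+\;X'^{-1}\;Z^{-1}\qquad\text{and}\qquad Z^{-1}\;Z'\;\Delta_-\;Z'^{-1}\;X\;Y^{-1}\;X.
\end{equation}
Fill each boundary component with a disk, called a \emph{face}. In the first case we get an orientable surface of Euler characteristic $4-5+1=0$, and in the second a surface of Euler characteristic $1$. So in both cases we get $M_0$.

In all these walks we go out along $X'$ on the side of $x_k$ and return on the side of $x_1$. Likewise we go out along $Z'$ on the side of $z_k$ and return on the side of $z_1$. Put in $\Delta_+$ the drawing of Lemma~\ref{lem:disk} for the upper half of $R$, with $f_i$ continuing as $x_i$. Put in $\Delta_-$ the drawing for the lower half, with $f_i$ continuing as $z_i$. By Lemma~\ref{lem:disk}(i), the boundary walk meets the arcs $e_i$ of each of these disks in increasing order.

Any two edges $x_i,x_j$ now meet exactly once, in $\Delta_+$. The same holds for $z_i,z_j$ in $\Delta_-$, and for $y_i,y_j$ in the twist. By~\eqref{eq:core}, these $3k$ edges form a thrackle.

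\subsection{Drawing the passages}

We use one more disk $\Delta_0$, placed in a face against its boundary. The face minus $\Delta_0$ is again a disk, and its boundary walk makes a detour around $\Delta_0$.

We mark points along the boundary walks and number them in order. Those in brackets lie on $\Delta_0$. We then describe \emph{routes} as sequences of chords of the faces. Between two consecutive chords, a route goes straight across a band. We draw each face as a convex polygon with straight chords, so two chords cross exactly when their ends interleave.

\smallskip\noindent\emph{The orientable case.} The points on~\eqref{eq:torus}, omitting the parts with no points, are
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
X^{-1}&Y&\Delta_+&Z^{-1}&Z'&\Delta_-&Z'^{-1}&X&Y^{-1}&Z\\ \hline
1&2,3,4,[5,6,7],8&9,10,11&12&13&14,15&16&17&18,19,20,21&22
\end{array}
\]
and the routes are
\[
\begin{array}{c|l|l|l}
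\text{route}&\text{chords}&\text{ends}&\text{bands crossed}\\ \hline
A&(9,13),\ (16,19),\ (4,6)&\Delta_+,\ \Delta_0&Z',\ Y\\
B&(10,2),\ (21,14)&\Delta_+,\ \Delta_-&Y\\
C&(11,12),\ (22,20),\ (3,5)&\Delta_+,\ \Delta_0&Z,\ Y\\
D&(15,1),\ (17,18),\ (8,7)&\Delta_-,\ \Delta_0&X,\ Y
\end{array}
\]
The segments across $Y$ join $2,3,4,8$ to $21,20,19,18$, so they are disjoint. Exactly four pairs of chords interleave: $(10,2)$ with $(9,13)$; $(21,14)$ with each of $(22,20)$ and $(15,1)$; and $(3,5)$ with $(4,6)$. Thus $D$ is disjoint from $A$ and $C$, and all other pairs of routes cross once.

\smallskip\noindent\emph{The nonorientable case.} The points on the two walks~\eqref{eq:projective} are
\[
\begin{array}{c|c|c|c|c}
Y&X'&\Delta_+&X'^{-1}&Z^{-1}\\ \hline
1,2,3&4&5&6,[7,8,9]&10
\end{array}
\qquad
\begin{array}{c|c|c|c|c}
Z^{-1}&\Delta_-&X&Y^{-1}&X\\ \hline
11&12,13&14&15,16,17&18
\end{array}
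\]
and the routes are
\[
\begin{array}{c|l|l|l}
\text{route}&\text{chords}&\text{ends}&\text{bands crossed}\\ \hline
A&(13,14),\ (18,17),\ (1,7)&\Delta_-,\ \Delta_0&X,\ Y\\
B&(12,15),\ (3,4),\ (6,8)&\Delta_-,\ \Delta_0&Y,\ X'\\
D&(5,2),\ (16,11),\ (10,9)&\Delta_+,\ \Delta_0&Y,\ Z
\end{array}
\]
The segments across $Y$ join $1,2,3$ to $17,16,15$, so they are disjoint. The only interleaving chords are $(1,7)$ and $(6,8)$. Thus $A$ and $B$ cross once, and $D$ is disjoint from both.

\smallskip
In both cases the routes are simple arcs with the following properties.
\begin{enumerate}
\item[(R1)] Each route crosses $Y$ once. It crosses $X\cup X'$ once, unless it has an end on $\Delta_+$, in which case it avoids $X\cup X'$. The same holds for $Z\cup Z'$ and $\Delta_-$.
\item[(R2)] The route $D$ is disjoint from the other two routes that end on $\Delta_0$. Every other pair of routes crosses once.
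\end{enumerate}

Replace each route other than $D$ by a twisted cable, with one strand for each passage of the type that names the route. Replace $D$ by an untwisted cable, with as many strands as the other two cables at $\Delta_0$ have together. In $\Delta_0$ put the drawing of Lemma~\ref{lem:disk} in which all indices are through indices. Its arcs $f_i$ continue as the strands of $D$, and its arcs $e_i$ continue as the strands of the other two cables. At $\Delta_\pm$, connect the arriving strands to the arcs $e_i$ of that disk; by~\eqref{eq:gluing} their numbers agree. Each new strand, extended at both ends in this way, is an edge.

We claim that the whole drawing is a thrackle. By (R1), a new edge crosses each $y_i$ once. It meets each $x_i$ once, either where it crosses $X\cup X'$ or, by Lemma~\ref{lem:disk}(iii), inside $\Delta_+$. In the same way it meets each $z_i$ once.

Two new edges do not meet inside $\Delta_\pm$, where both are arcs of the form $e_i$. If both end in $\Delta_0$ and at least one belongs to $D$, then they meet once inside $\Delta_0$. They meet nowhere else, by (R2) and because $D$ is not twisted. Any other two new edges are disjoint inside $\Delta_0$. They cross exactly once, in the twist if they belong to the same cable, and by (R2) if they do not. This proves the claim.

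\subsection{Identifying the graph}

We must check that the new edges connect $\Delta_+$ to $\Delta_-$ as~\eqref{eq:gluing} prescribes. At each marked point, order the strands in the direction of the boundary walk. This order is reversed by each chord and by each twist. It is reversed across a band whose two sides are traversed in opposite directions, and preserved across a band whose sides are traversed in the same direction. The latter happens only for $X$ and $Z$ in~\eqref{eq:projective}. Finally, the order is preserved through $\Delta_0$, by Lemma~\ref{lem:disk}(i).

In the orientable case, the numbers of reversals along $A,B,C,D$ are $6,4,6,5$. The strands leave $\Delta_+$ in the order $A\,B\,C$. Those that reach $\Delta_0$ do so in the order $C\,A$, which $D$ reverses. So the order at $\Delta_-$ is $B\,A^{-1}\,C^{-1}$.

In the nonorientable case, the numbers of reversals along $A,B,D$ are $5,6,4$. The order at $\Delta_0$ is $A\,B$, and $D$ carries it unchanged to $\Delta_+$. The order at $\Delta_-$ is $B\,A^{-1}$. Both cases agree with~\eqref{eq:gluing}.

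It remains to account for $F$. The passages through $F$ correspond to consecutive strands of the cable $B$. Remove a small rectangle that is traversed by just these strands and contains no crossing. In its place sew in $F$, together with its arcs. Do this so that the top lip is on the side that leads to $\Delta_+$, and the ends on each lip meet the strands in their given order. By (N2), this only permutes the strands, and it creates no crossings. Our count of intersections treated all strands of $B$ alike, so we still have a thrackle. It now lies on $M_0\#M'=M$.

In this thrackle every star or cap of $H$ has become a vertex in $\Delta_\pm$, and every crossing with $\ell$ has become a path of length $3$. Every passage has become a path of length $2$ through $\Delta_0$, except that in the orientable case a passage of type $B$ has become a single edge. These paths are connected to each other exactly as in $H$. Hence each edge $e$ of $H$ has become a path of length $\lambda(e)$, and Lemma~\ref{lem:construction} is proved.\qed

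\section{Proof of Lemma~\ref{lem:normal}}\label{sec:normal}

In this section \emph{bounded} means at most an absolute constant. We use two standard observations about a graph embedded in a surface. For curves with orientable complement, the first one appears in the work of Matou\v{s}ek, Sedgwick, Tancer, and Wagner~\cite{mstw}.

\smallskip\noindent\emph{Short curves.} Every nonzero $\ZZ_2$-homology class contains a simple closed curve that avoids the vertices and crosses each edge at most twice. To see this, add vertices and edges until all faces are triangles. The dual graph is cubic, so the class is represented by disjoint dual cycles. Choose a dual forest that becomes a spanning tree when each of these cycles is contracted. Rerouting the cycles around a thin neighbourhood of the forest merges them into the required curve.

\smallskip\noindent\emph{Corridors.} Here the surface may have boundary. Suppose we are given disjoint disks such that every edge meets the interior of one of them. Then the disks can be joined into a single disk by thin strips, called \emph{corridors}, that avoid the graph. Indeed, the union of the disks and the complement of the graph is connected, since a crossing of a path with an edge can be pushed along that edge into a disk. So we can attach the disks one at a time.

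\subsection*{Step 1: choosing the model}

Let $j=3$ if $M$ is orientable, and $j=2$ otherwise. Starting with $M\#N_1$, we perform the following operation $j$ times: cut along a one-sided simple closed curve that avoids all vertices, and contract the resulting boundary circle to a new vertex.

If $M=S_g$, we choose the curves so that the successive surfaces are $N_{2g+1}$, $N_{2g}$, $N_{2g-1}$, and $S_{g-1}$. If $M=N_g$, we choose the first curve so that the second surface is $N_g$, and the second curve arbitrarily. In either case the last surface $M'$ satisfies $M=M_0\#M'$. Whether a curve is one-sided, and whether its complement is orientable, depend only on its $\ZZ_2$-homology class. So we can use a short curve each time.

Connect the $j$ new vertices in $M'$ by a tree formed by $j-1$ arcs, each avoiding the other vertices and crossing every current edge at most once. Back in $M\#N_1$, the $j$ curves and this tree form a graph $K$ with a bounded number of edges, and each edge of $H$ crosses $K$ a bounded number of times. A thin neighbourhood $P$ of $K$ is homeomorphic to $N_j$ minus an open disk, and the closure of its complement is $M'$ minus an open disk.

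There are only finitely many possibilities for the pair $(P,K)$, up to homeomorphism. For each of them fix one arc across $P$ transversal to each edge of $K$. Fix also a homeomorphism from $P$ to the slit surface $M_0\#N_1$ of Section~\ref{sec:main} under which these arcs are in general position with respect to the sides. The graph $H$ meets $P$ in arcs parallel to the fixed ones, and we may assume that they are very close to them. We take the closure of the complement of $P$ as $F$. This identifies $M\#N_1$ with the model in such a way that each edge of $H$ crosses $\partial R$ a bounded number of times.

\subsection*{Step 2: achieving (N2)}

Regard $F$ as $M'$ minus a disk. Enlarge this disk by a thin collar of $\partial F$, and join it by corridors to small disks around the vertices in $F$. Outside the resulting disk $E_1$, the graph consists of disjoint vertex-free arcs. Take a small disk around an interior point of each of these arcs, and join these disks by corridors into a disk $E_2$ disjoint from $E_1$. (If there are no arcs, any $E_2$ will do.) Join $E_1$ to $E_2$ by one more corridor, and let $F^*$ be the closure of what remains of $M'$.

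Two points, one on each side of the last corridor, split $\partial F^*$ into two arcs. Every component of $H\cap F^*$ is a vertex-free arc that joins one of them to the other.

The region between $\partial F$ and $\partial F^*$ is an annulus. Join the two ends of the slit to the two splitting points by disjoint paths in this annulus. They can be chosen to cross the collar and then run alongside $\partial F^*$ for a bounded number of turns, so that they cross each edge a bounded number of times. Add these paths to the side $B$, add the two halves of the annulus to $R$, and take $F^*$ as the new $F$. Now (N2) holds, and each edge has a bounded number of passages.

\subsection*{Step 3: choosing $\ell$}

In $R$ take a thin strip along the bottom arc, a small disk around each vertex, and a small disk around one point of each vertex-free component of $H\cap R$. Join them by corridors into one disk, and let $\ell$ be the part of its boundary that is not on the bottom arc.

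Below $\ell$ the pieces of $H$ are stars and caps in the small disks, and through arcs in the strip. Above $\ell$ each piece is a vertex-free arc with at least one end on $\ell$. So $H$ is in normal position. The boundary of $R$ cuts each edge into a bounded number of parts, and each part crosses $\ell$ at most four times. Hence $\lambda$ is bounded.\qed

\section{On the thrackle genus of $K_{2,n}$ and of arbitrary graphs}\label{sec:genus}

\subsection{The lower bound for $K_{2,n}$}

We cut the surface into disks along a suitable part of the thrackle. We then show that two consecutive edges at a vertex of degree $n$ must stop being parallel in one of these disks, and that Euler's formula leaves few places where this can happen. We use the well-known fact that the $4$-cycle has no thrackle on the plane~\cite{lps}.

\begin{proof}[Proof of Theorem~\ref{thm:k2n}]
Consider a thrackle of $K_{2,n}$ on $M$, where $n\ge2$. Let the vertices be $a,b,1,\ldots,n$, and let $a_i$ and $b_i$ be the edges from $a$ and from $b$ to $i$. Each $a_i$ meets each $b_j$ exactly once. Regard the drawing as an embedded graph, with vertices at the crossings. We may assume that all its faces are disks, since this can be arranged without increasing $\eps=\eps(M)$.

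The drawing is the union of two trees. So $H_1(M;\ZZ_2)$ is generated by the closed walks that follow $a_i$ from $a$ to $a_i\cap b_j$, follow $b_j$ to $b$, and return along $b_1$ and $a_1$. Choose $\eps$ such walks that form a basis. Let $I$ consist of $1$ and the indices that they use. Then $r:=|I|\le2\eps+1$.

Follow each $b_j$ from $b$ to its last point on $\bigcup_{i\in I}a_i$, and call the rest of $b_j$ its \emph{tail}. For $j\in I$ the tail is empty. Let $\Gamma$ be the embedded graph formed by the edges $a_i$ with $i\in I$, and by all edges $b_j$ without their tails. It has $nr+2$ vertices. It has $nr$ edges that lie on the $a_i$, called \emph{walls}, and $nr$ edges that lie on the $b_j$, called \emph{gates}. Since $\Gamma$ is connected and its cycles generate $H_1(M;\ZZ_2)$, its faces are disks. By Euler's formula there are $nr-\eps$ of them.

Remove a small open disk around $a$, so that each of the $r$ corners of $\Gamma$ at $a$ becomes a short side, called an \emph{entrance}. View each face $\Phi$ as an abstract polygon. A \emph{door} of $\Phi$ is a side that is an entrance or lies on a gate. Thus each gate gives two doors. Let $d(\Phi)$ be the number of doors of $\Phi$. Every face has a door on a gate. This cannot be its only door, because no gate has both ends on the same $a_i$. So $d(\Phi)\ge2$, and
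\begin{equation}\label{eq:euler}
\sum_\Phi\bigl(d(\Phi)-2\bigr)=(2nr+r)-2(nr-\eps)=r+2\eps.
\end{equation}

For $i\notin I$, the edge $a_i$ starts at an entrance and uses each door at most once. The gates cut it into \emph{chords}, each joining two doors of a face, and a \emph{final piece} from a door to the vertex $i$. Within a polygon, all chords and final pieces are disjoint. The \emph{type} of a chord is the unordered pair of its doors. Two chords of the same type bound a quadrilateral, which we call a \emph{strip}. The tail of $b_i$ runs within one face, from a wall to $i$.

\begin{claim}\label{cl:strip}
If a strip is bounded by a chord of $a_j$, then it is disjoint from the tail of $b_j$.
\end{claim}

Indeed, the final piece of $a_j$ does not start at either door of the strip, so the vertex $j$ is outside the strip. The other end of the tail is on a wall, so it is outside as well. The tail meets neither the doors nor the chord of $a_j$, and it crosses the other bounding chord at most once. Hence it does not enter the strip.

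\smallskip
Call $i,j\notin I$ \emph{consecutive} if $a_i$ and $a_j$ start at the same entrance with no edge between them. There are at least $(n-r)-r$ consecutive pairs. For such a pair, follow $a_i$ and $a_j$ for as long as they run along chords of the same type. This ends when they enter some face $\Phi$ through a common door $\sigma$, and either continue with chords of different types, or at least one of them continues with its final piece. The open interval of $\sigma$ between the two edges is the \emph{gap} of the pair.

Gaps on the same door are disjoint. Otherwise, for one of the two pairs $i,j$, a third edge $a_h$ would enter $\Phi$ through $\sigma$ between $a_i$ and $a_j$. Followed backwards, $a_h$ is confined to the successive strips between $a_i$ and $a_j$, and it cannot use a door twice. So it starts at the entrance between them, a contradiction.

The \emph{span} of a type $\tau$ on $\sigma$ is the smallest closed interval of $\sigma$ that contains all ends on $\sigma$ of chords of type $\tau$.

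\begin{claim}\label{cl:gap}
For a consecutive pair $i,j$, with $\Phi$ and $\sigma$ as above, we have $d(\Phi)\ge3$. Moreover, for some type $\tau$, one end of the gap is in the span of $\tau$ and the other is not.
\end{claim}

If the two edges continue with chords of different types, this is clear, because a chord that starts in the span of $\tau$ has type $\tau$. So assume that $a_i$ continues with its final piece. Consider the crossing of $a_i$ with $b_j$. It is not on a gate, because $a_j$ crosses every gate that $a_i$ crosses, and $a_j$ does not cross $b_j$. So it is on the tail of $b_j$. By Claim~\ref{cl:strip} it is not on a chord of $a_i$. Hence the tail of $b_j$ lies in $\Phi$ and crosses the final piece of $a_i$.

Suppose that $a_j$ also continues with its final piece. By symmetry, this piece crosses the tail of $b_i$. Place the polygon $\Phi$ in the plane. Outside $\Phi$, extend the two final pieces from $\sigma$ to a new common vertex, and extend the two tails from the walls to another new common vertex. No new crossings are needed, since no tail starts on $\sigma$. This gives a planar thrackle of the $4$-cycle, which is impossible.

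Therefore $a_j$ continues with a chord, say of type $\tau$. Since the vertex $j$ lies in $\Phi$, the final piece of $a_j$ starts at a third door of $\Phi$. If the final piece of $a_i$ started in the span of $\tau$, it would lie in a strip bounded by this chord of $a_j$. This contradicts Claim~\ref{cl:strip}, as it crosses the tail of $b_j$. Claim~\ref{cl:gap} follows.

\smallskip
For a given door and type, at most two disjoint gaps have exactly one end in the span. The types in a face with $d$ doors are the edges of a simple outerplanar graph on $d$ vertices, so there are at most $2d-3$ of them, each with two doors. Thus a face with $d\ge3$ doors has at most $4(2d-3)\le12(d-2)$ gaps, and a face with two doors has none. By~\eqref{eq:euler}, $n-2r\le12(r+2\eps)$. Hence
\[
n\le14r+24\eps\le52\eps+14.
\]
In particular $\tg(K_{2,n})\ge(n-14)/104$. The upper bound $\tg(K_{2,n})\le\lceil(n-1)/2\rceil$ is proved in~\cite{hks}.
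\end{proof}

\subsection{An upper bound for all graphs}

\begin{proof}[Proof of Proposition~\ref{pro:linear}]
Let the vertices be $1,\ldots,n$, and write $e^-<e^+$ for the ends of an edge $e$. The intervals $[e^-,e^+]$ and $[f^-,f^+]$ of two nonadjacent edges interleave, are nested, or are disjoint. We treat the three cases in three separate regions of the plane.

In the first region, place $1,\ldots,n$ in order on a circle, and draw for each $e$ the chord $e^-e^+$, slightly shortened at both ends. Two such chords cross exactly when the intervals strictly interleave. In the second region, draw for each $e$ the segment from $(e^-,0)$ to $(e^+,1)$, slightly shortened. Two such segments cross exactly when one interval lies in the interior of the other.

In the third region, choose distinct numbers $\delta_e\in(0,1/2)$, and draw for each $e$ the two segments
\[
[e^++\tfrac12,\,n+1]\times\{e^++\delta_e\}\qquad\text{and}\qquad\{e^-+\delta_e\}\times[0,\,n+1].
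\]
The first segment of $e$ crosses the second segment of $f$ exactly when $e^+<f^-$.

Each edge now has four disjoint segments. In total, the segments of two edges cross once if the edges are nonadjacent, and are disjoint otherwise. Place the vertices elsewhere in the plane. For each edge, link its two endvertices and its four segments into one arc by five connections, each running over its own new handle. This is a thrackle on $S_{5m}$.
\end{proof}

\subsection{A remark on the plane and two open questions}

The construction of Section~\ref{sec:construction} comes close to working on the sphere. Use the order of letters $x,y,z$ on both the bottom side and the midline of $J_v$, and the order $z,y,x$ on both of these lines in $J_w$. Attach the bands as in the orientable case. There are now three faces, so the surface is the sphere. Statement~\eqref{eq:core} remains true, except that $x_i$ and $z_i$ are disjoint for each $i$. They can be made to touch, by pushing a finger of $z_i$ around the top of $v_i$.

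Let all $x_i$ end at one vertex in $\Delta_+$, and all $z_i$ at one vertex in $\Delta_-$. We obtain a planar \emph{tangled thrackle}, that is, a drawing in which any two edges have exactly one common point, which may be a tangency. It has $n=2k+2$ vertices and $3n/2-3$ edges. The densest earlier examples that we know of, due to Pach, Radoi\v{c}i\'c, and T\'oth~\cite{prt}, have $\lfloor7n/6\rfloor$ edges.

Theorem~\ref{thm:k2n} shows that Theorem~\ref{thm:ht} needs some hypothesis on $G$. Its proof depends on $4$-cycles, which suggests that a weaker hypothesis might suffice.

\begin{question}
Is there a constant $L$ such that, for every $g\ge1$, every graph of girth at least $L$ with a generalized thrackle on $S_g$ can be thrackled on $S_g$?
\end{question}

On nonorientable surfaces, Theorem~\ref{thm:main} provides some subdivision, but our construction does not produce all the parities of path lengths that generalized thrackles allow.

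\begin{question}
Are conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:ht} still equivalent, for a suitable $L$, when $S_g$ is replaced by $N_g$?
\end{question}

\end{document}
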